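\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\ep{\varepsilon}
\newcommand\om{\omega}
\newcommand\dist{\operatorname{dist}}
\newcommand\CB{\mathcal{B}}
\newcommand\CE{\mathcal{E}}
\newcommand\CG{\mathcal{G}}
\newcommand\CI{\mathcal{I}}
\newcommand\CJ{\mathcal{J}}
\newcommand\CZ{\mathcal{Z}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Condition numbers of random polynomial systems]{On the optimal tail of the condition number of general random polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n-1$ real forms of degree $d$ in $n$ variables, given by tensors with iid subgaussian entries. We show, for every $d\ge2$, that this system is within distance $\ep$ of having a real multiple root with probability at most $Cnd^{(n-1)/2}\ep+Ce^{-cn}$. The first term is optimal up to the constant. We also treat deterministic perturbations of any polynomial size, with the optimal exponential factor.
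\end{abstract}
\maketitle

\section{Introduction}

\subsection{The linear case}
Edelman \cite{Ed} showed that the least singular value of an $n\times n$ standard Gaussian matrix is smaller than $\ep n^{-1/2}$ with probability at most $\ep$. Rudelson and Vershynin \cite{RV} obtained the bound $C\ep+e^{-cn}$ for iid subgaussian entries. Thus a general distribution costs only a constant factor and an exponentially small term. Tao and Vu \cite{TV2} proved polynomial bounds when a deterministic matrix of polynomial norm is added. We are concerned with the counterparts of these results for polynomial systems.

\subsection{Condition numbers for real roots}
Let $d\ge2$, and let $f=(f_1,\dots,f_{n-1})$ be given by
\[
f_l(x)=\sum_{I\in[n]^d}\big(c_I^{(l)}+a_I^{(l)}\big)x^I,\qquad x^I=x_{i_1}\cdots x_{i_d}.
\]
The $c_I^{(l)}$ define a deterministic system $f_{det}$, and the $a_I^{(l)}$ are iid copies of a real random variable $\xi$. We call $\xi$ \emph{subgaussian} if it has mean zero, variance one, and $\P(|\xi|>t)\le2e^{-t^2/T_0}$ for some $T_0$ and all $t>0$. For standard Gaussian $\xi$ and $f_{det}=0$ this is the Kostlan--Shub--Smale model.

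Write $|\cdot|$ for the Euclidean norm, $D_x$ and $D_x^{(2)}$ for the first two derivatives of $f$ at $x$, and $\|f\|_\infty=\max_{|x|=1}|f(x)|$. Let $V$ be the set of orthonormal pairs $(x,y)$ in $\R^n$, and put
\[
\rho=\min_{V}\sqrt{|f(x)|^2+\frac{|D_x(y)|^2}{d}},\qquad
L=\min_V\sqrt{\frac{|f(x)|}{(d^{9/2}n)^{1/2}}+\frac{|D_x(y)|^2}{d^{9/2}n}}.
\]
By \cite{CKMW2}, $\rho$ is the distance in the Weyl norm from $f$ to the systems with a real multiple root. The ratio $\tilde\kappa=\|f\|_W/\rho$ is the condition number for counting real roots. Set $N=(n-1)\binom{n+d-1}{d}$. Cucker, Krick, Malajovich and Wschebor proved the following.

\begin{theorem}[\cite{CKMW3}]\label{t:ckmw}
In the Kostlan--Shub--Smale model, for $n\ge4$ and $u\ge2$,
\[
\P(\tilde\kappa\ge u)=O\big(d^2n^{5/2}\sqrt N\,d^{(n-1)/2}\sqrt{\log u}/u\big).
\]
\end{theorem}

Erg\"ur, Paouris and Rojas \cite{EPR1,EPR2} treated many non-Gaussian and perturbed models, with larger exponential factors and slower decay in $u$. Their small ball hypothesis excludes discrete coefficients. For these, the best result we know of is due to Nguyen, who introduced $L$.

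\begin{theorem}[\cite{Ng}]\label{t:ng}
Let $\xi$ be subgaussian, $n$ large, and $2\le d\le n^{\ep_0}$ with $\ep_0$ small. There are constants $K_0$ and $c_0<1$ such that, if $f_{det}=0$,
\[
\P(L\le\ep)\le K_0^nd^{9n/4}\ep+c_0^n.
\]
If $f_{det}$ and all its derivatives have norm at most $n^{\gamma/2}$ on the sphere, where $\gamma\le19/18$, the same holds with $d^{9/4}+n^{(\gamma-1)/2}$ in place of $d^{9/4}$.
\end{theorem}

\subsection{Our result}
We remove the restrictions on $d$ and $\gamma$ in Theorem \ref{t:ng}, and we find the correct main term. Let $\CE(s,t)$ be the event that some $(x,y)\in V$ satisfies $|f(x)|\le s$ and $|D_x(y)|\le\sqrt d\,t$.

\begin{theorem}[Main theorem, homogeneous system]\label{t:main}
Let $\xi$ be subgaussian and $f_{det}=0$. There are $C,c>0$, depending only on $\xi$, such that for all $n,d\ge2$ and $s,t\ge0$,
\[
\P(\CE(s,t))\le d^{(n-1)/2}\big(Cns+(nd)^Ct^2\big)+Ce^{-cn}.
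\]
\end{theorem}

\begin{corollary}\label{c:main}
Under the same assumptions, for all $\ep\ge0$ and $u>0$,
\begin{align*}
\P(\rho\le\ep)&\le Cnd^{(n-1)/2}\ep+Ce^{-cn},\\
\P(L\le\ep)&\le(nd)^Cd^{n/2}\ep^2+Ce^{-cn},\\
\P(\tilde\kappa\ge u)&\le Cn\sqrt N\,d^{(n-1)/2}/u+Ce^{-cn}.
\end{align*}
\end{corollary}

For the first bound take $s=t=\ep$, noting that we may assume $n$ large and $\ep\le d^{-(n-1)/2}$. The second follows from the definition of $L$. The third follows from the first, because the Weyl coefficients are independent and uniformly subgaussian, so that $\P(\|f\|_W>C\sqrt N)\le e^{-N}$. Its main term is smaller than the Gaussian bound of Theorem \ref{t:ckmw} by a factor of order $d^2n^{3/2}\sqrt{\log u}$.

For perturbed systems we need no moment assumption.

\begin{theorem}[Main theorem, perturbed systems]\label{t:pert}
Let $\xi$ be any non-constant real random variable and let $\gamma\ge1$. There are $C,c>0$, depending only on $\xi$ and $\gamma$, such that for all $n,d\ge2$, all $f_{det}$ and all $s,t\ge0$,
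\[
\P\big(\CE(s,t),\ \|f\|_\infty\le(nd)^\gamma\big)\le(nd)^Cd^n(s+t^2)+Ce^{-cn}.
\]
In particular, if $\xi$ is subgaussian and $\|f_{det}\|_\infty\le(nd)^\gamma$, then
\[
\P(\rho\le\ep)\le(nd)^Cd^n\ep+Ce^{-cn},\qquad
\P(L\le\ep)\le(nd)^Cd^n\ep^2+Ce^{-cn}.
\]
\end{theorem}

So the size of the perturbation affects only the polynomial factor. The next result shows that the main term for $\rho$ is sharp up to a constant in Corollary \ref{c:main}, and up to a polynomial factor in Theorem \ref{t:pert}.

\begin{proposition}\label{p:lower}
Let $\xi$ be standard Gaussian and $n$ large.
\begin{itemize}
\item[(a)] If $f_{det}=0$, then $\P(\rho\le\ep)\ge cnd^{(n-1)/2}\ep$ for all $d\ge2$ and $\ep\le(nd)^{-C}d^{-n/2}$.
\item[(b)] For fixed $d\ge2$ there are $C=C(d)$ and $f_{det}$ with $\|f_{det}\|_\infty\le n^C$ such that $\P(\rho\le\ep)\ge n^{-C}d^n\ep$ for $\ep\le d^{-n}$.
\end{itemize}
\end{proposition}

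As $L^2\le\rho$ when $\rho\le1$, the bounds for $L$ are also sharp up to polynomial factors. An exponential error term is unavoidable for Bernoulli coefficients \cite{Ng}. We do not determine its best rate, and because of it our upper bounds give no information for bounded $n$.

Section \ref{s:ideas} reduces the main theorems to two statements on near double roots, which are proved in Sections \ref{s:pert} and \ref{s:hom}. Section \ref{s:norm} contains two standard estimates, and Section \ref{s:lower} proves Proposition \ref{p:lower}.

\section{Proof of the main theorems: the ideas}\label{s:ideas}

As in \cite{Ng}, one near double root produces a set of approximate solutions, to which we apply Fubini's theorem. We integrate over pairs $(x,y)$, and we weight them by a Jacobian so that only a constant factor is lost. This is a smoothed Kac--Rice argument; see \cite{Kim,CLS} for non-Gaussian critical point counts at the exponential scale in spin glasses. Pairs with arithmetic structure must be removed first. For this we combine the nets of \cite{RV,Ng} with level sets in the manner of Hal\'asz \cite{Ha} and the Bogolyubov--Ruzsa lemma.

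\subsection{Size of the system}
Put $m=n-1$. We may assume that $n$ is large, and all estimates are uniform in $d$. We call the setting of Theorem \ref{t:main} the \emph{homogeneous case}, and there we take $\gamma=1$. For $z=(x,y)\in V$ let
\[
g(z)=d^{-1/2}D_x(y),\qquad F(z)=(f(x),g(z)),\qquad F_l(z)=(f_l(x),g_l(z))\in\R^2.
\]
Let $\CB$ be the event $\|f\|_\infty\le(nd)^\gamma$, and let $M=\lceil(nd)^{\gamma+5}\rceil$. By Kellogg's inequality \cite{Ke}, the $j$th derivative of $f$ has norm at most $d^j\|f\|_\infty$ on the unit ball. Hence on $\CB$ the first three derivatives are bounded by $M/n^2$, and $F$ is $(M/n)$-Lipschitz. We say that a statement holds \emph{typically} if the probability that $\CB$ holds and the statement fails is at most $e^{-cn}$.

\begin{lemma}\label{l:norm}
In the homogeneous case, $\max_V|F|\le C\sqrt{n\log d}$ with probability at least $1-d^{-n}$.
\end{lemma}

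This lemma also reduces the last assertion of Theorem \ref{t:pert} to the first. Let $\tau=M^{-A_0}$, where the constant $A_0\ge1$ will be chosen below, and let
\[
d^{-3n}\le\sigma\le d^{-m/2},\qquad\sigma'=\tau^2\sqrt\sigma .
\]
Both $\sigma'$ and $\sigma/\sigma'$ are smaller than any fixed power of $1/M$. It suffices to prove
\begin{equation}\label{e:goal}
\P(\CE(\sigma,\sigma')\cap\CB)\le e^{-cn}+
\begin{cases}Cnd^{m/2}\sigma&\text{in the homogeneous case},\\ M^Cd^m\sigma&\text{in general}.\end{cases}
\end{equation}
Indeed, take $\sigma=\max(s,t^2/\tau^4,d^{-3n})$. If this exceeds $d^{-m/2}$, the theorems are trivial.

The set of near double roots is
\[
\CZ=\{z\in V:|f(x)|\le n\sigma,\ |g(z)|\le n\sigma'\}.
\]
Put $r_0=\sqrt n/M$ in general, and $r_0=c/\sqrt{d\log d}$ with $c$ small in the homogeneous case. Call $x$ \emph{incompressible} if $|x_{S^c}|\ge r_0$ for every $S\subset[n]$ of size at most $s_0$, where $s_0=n^{3/4}$ if $d\le n^4$ and $s_0=1$ otherwise.

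\begin{lemma}\label{l:comp}
Typically, $x$ is incompressible for all $(x,y)\in\CZ$.
\end{lemma}

\subsection{A Kac--Rice inequality}
Give $V$ the measure $dz=dx\,dy$, formed from the surface measures on $S^{n-1}$ and on the unit sphere of $x^\perp$. Its total mass is $2(2\pi)^m/(m-1)!$. Let $\nu$ be the corresponding probability measure. For $z\in V$ let $E=\{x,y\}^\perp$, and define
\[
G=d^{-1/2}D_x|_E,\qquad \mathbf h=d^{-1}D_x^{(2)}(y,y),\qquad H=[G,\mathbf h].
\]
The matrices $G$ and $H$ have sizes $m\times(m-1)$ and $m\times m$. Put
\begin{gather*}
\CJ(z)=\det(G^TG+\tau^2)^{1/2}\det(H^TH+\tau^2)^{1/2},\\
k_l(z)=\frac1{2\pi\sigma\sigma'}\exp\Big(-\frac{f_l(x)^2}{2\sigma^2}-\frac{g_l(z)^2}{2\sigma'^2}\Big),\qquad k=\prod_{l=1}^mk_l.
\end{gather*}

\begin{lemma}\label{l:KR}
On $\CE(\sigma,\sigma')\cap\CB$ we have $\int_\CZ k\CJ\,dz\ge cd^{-m/2}/\sigma$.
\end{lemma}

\begin{proof}
Let $z_0=(x_0,y_0)$ witness $\CE(\sigma,\sigma')$, and take $E,G,H$ at $z_0$. For $u,v\in E$ and $w\in\R$, let $z=(x,y)$ be the Gram--Schmidt orthonormalization of $x_0+(u+wy_0)/\sqrt d$ and $y_0+v$. Restrict to the ellipsoids
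\[
|Gu|^2+\tau^2|u|^2\le4n\sigma^2,\qquad|H(v,w)|^2+\tau^2|(v,w)|^2\le4n\sigma'^2.
\]
Then $|u|\le2\sqrt n\sigma/\tau\le\eta$ and $|(v,w)|\le\eta$, where $\eta=2\tau\sqrt{n\sigma}$. On this region $dz=(1+o(1))d^{-m/2}du\,dv\,dw$. The singular values of $G$ and $H$ move by $O(M\eta)=o(\tau/n)$, so $\CJ(z)=(1+o(1))\CJ(z_0)$.

We have $y=y_0+v-wx_0/\sqrt d+O(\eta^2)$. Taylor's formula and Euler's identity give
\begin{equation}\label{e:taylor}
\begin{aligned}
f(x)&=f(x_0)+Gu+wg(z_0)+O(M\eta^2),\\
g(z)&=g(z_0)+H(v,w)-wf(x_0)+d^{-1}D^{(2)}_{x_0}(y_0,u)+O(M\eta^2).
\end{aligned}
\end{equation}
Thus $f(x)$ is within $\sigma/n$ of $f(x_0)+Gu$, and $g(z)$ is within $\sigma'/n$ of $g(z_0)+H(v,w)$. In particular $z\in\CZ$, and these replacements change $k$ by a factor $1+o(1)$.

Average over $\pm u$ and use $|f(x_0)|\le\sigma$. On the first ellipsoid this gives
\begin{align*}
\int e^{-|f(x_0)+Gu|^2/2\sigma^2}du&\ge e^{-1/2}\int e^{-(|Gu|^2+\tau^2|u|^2)/2\sigma^2}du\\
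&\ge c(2\pi\sigma^2)^{(m-1)/2}\det(G^TG+\tau^2)^{-1/2},
\end{align*}
since by Markov's inequality the ellipsoid carries at least $3/4$ of the Gaussian mass. Likewise the integral over $(v,w)$ is at least $c(2\pi\sigma'^2)^{m/2}\det(H^TH+\tau^2)^{-1/2}$. Multiplying the two bounds proves the lemma.
\end{proof}

Consequently, if $\CG\subset V$ is deterministic and typically contains $\CZ$, then
\begin{equation}\label{e:markov}
\P(\CE(\sigma,\sigma')\cap\CB)\le e^{-cn}+Cd^{m/2}\sigma\int_\CG\E[1_\CB\,k\CJ]\,dz.
\end{equation}

\subsection{Arithmetic structure}
The random part of $F_l(z)$ is $\sum_Ia_I^{(l)}z_I$, where $z_I=(x^I,d^{-1/2}\partial_yx^I)\in\R^2$. For a frequency $\om=(\theta,\phi)$ put $W_I=\langle\om,z_I\rangle$. Then
\begin{equation}\label{e:zI}
\sum_IW_I^2=|\om|^2,\qquad|z_I|^2\le(d+1)\min\Big(\|x\|_\infty^{2d-2},\ \prod_{j=1}^d(x_{i_j}^2+y_{i_j}^2)\Big).
\end{equation}
Let $\chi$ be the characteristic function of $\xi$, and let $\xi'$ be an independent copy of $\xi$. Choose $\zeta_0>0$ so that $|\xi-\xi'|/2\pi\in[\zeta_0,2\zeta_0]$ with probability $p_0>0$. Let $\zeta$ be $|\xi-\xi'|/2\pi$ conditioned on this event. Write $\|t\|=\dist(t,\Z)$. From $|\chi|\le e^{-(1-|\chi|^2)/2}$ and $1-\cos2\pi t\ge8\|t\|^2$ we get $|\chi(t)|\le\exp(-4p_0\E\|\zeta t\|^2)$. Hence
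\[
|\E e^{i\langle\om,F_l(z)\rangle}|\le e^{-\Psi_z(\om)},\qquad\Psi_z(\om):=\sum_I4p_0\E\|\zeta W_I\|^2.
\]
Each summand is at most $1$, and it is at least $cW_I^2$ if $|W_I|\le t_0:=1/(4\zeta_0)$. We shall use Esseen's inequality
\begin{equation}\label{e:esseen}
\sup_v\P\big(F_l(z)\in v+[-s,s]\times[-t,t]\big)\le Cst\int_{|\theta|\le1/s,\,|\phi|\le1/t}e^{-\Psi_z},
\end{equation}
its one-dimensional version, and the inversion formula
\begin{equation}\label{e:inv}
k_l(z)=(2\pi)^{-2}\int\hat k(\om)e^{i\langle\om,F_l(z)\rangle}d\om,\qquad\hat k(\om)=e^{-(\sigma^2\theta^2+\sigma'^2\phi^2)/2}.
\end{equation}
Only frequencies in $\Omega=\{|\theta|\le M/\sigma,\ |\phi|\le M/\sigma'\}$ matter, since
\begin{equation}\label{e:out}
\int_{\Omega^c}(1+|\om|^2)\hat k\le C\sigma^{-4}e^{-M^2/4}\le1/n.
\end{equation}

Here are the two main ingredients.

\begin{theorem}\label{t:str}
There is $A=A(\xi,\gamma)\ge1$, independent of $A_0$, such that typically $\int_\Omega e^{-\Psi_z}\le M^A$ for all $z\in\CZ$.
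\end{theorem}

\begin{theorem}\label{t:avg}
In the homogeneous case, let $X$ be the first row of $H$, and put
\[
p(z)=\max\Big(\E k_1,\ \frac{\E[k_1|X|^2]}{m-1}\Big).
\]
There is a deterministic set $\CG\subset V$ which typically contains $\CZ$ and satisfies $\int_\CG(2\pi p)^md\nu\le C$.
\end{theorem}

\subsection{Deduction of the main theorems}
For a matrix $B$ with $m$ rows and $q$ columns, let $B_Q$ consist of the rows in $Q\subset[m]$. Then
\begin{equation}\label{e:CB}
\det(B^TB+\tau^2)=\sum_{|Q|\le q}\tau^{2(q-|Q|)}\det(B_QB_Q^T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $A_0=1$. Let $B$ be $G$ or $H$, with first row $B_1$, and let $\Xi=\E[k_1B_1^TB_1]$. Then $\operatorname{tr}\Xi\le qp$. The equations are iid. So for $|Q|=j$, the Cauchy--Binet formula and Maclaurin's inequality give
\[
\E[k\det(B_QB_Q^T)]=(\E k_1)^{m-j}j!\,e_j(\Xi)\le j!\binom qjp^m,
\]
where $e_j$ is the $j$th elementary symmetric function of the eigenvalues. As $\binom mjj!\le m!$, it follows from \eqref{e:CB} that
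\[
\E[k\det(B^TB+\tau^2)]\le m!\,p^m(1+\tau^2)^q\le2m!\,p^m.
\]
By Cauchy--Schwarz, $\E[k\CJ]\le2m!\,p^m$. The integral in \eqref{e:markov} is therefore at most $4m\int_\CG(2\pi p)^md\nu\le Cn$, which proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pert}]
Take $A_0=A$, and let $\CG=\{z:\int_\Omega e^{-\Psi_z}\le M^A\}$. On $\CG$ we have $\E k_l\le M^A$ by \eqref{e:inv} and \eqref{e:out}. On $\CB$, Fischer's determinant inequality gives $\CJ\le M\det(G^TG+\tau^2)$. We claim that for every system and every $|Q|\le m-1$,
\begin{equation}\label{e:bezout}
\int_V\det(G_QG_Q^T)\prod_{l\in Q}k_l\,dz\le Cd^{|Q|/2}.
\end{equation}
For fixed $x$, the factor $\det(G_QG_Q^T)^{1/2}$ is the normal Jacobian of $y\mapsto(g_l)_{l\in Q}$. The level sets of this map are spheres of radius at most one, so their volumes are bounded by an absolute constant. The other factor $\det(G_QG_Q^T)^{1/2}$ is at most $d^{-|Q|/2}$ times the normal Jacobian of $(f_l)_{l\in Q}$ on $S^{n-1}$. The regular level sets of that map have volume at most $Cd^{|Q|}$, by Crofton's formula and B\'ezout's theorem. The coarea formula, first in $y$ and then in $x$, proves \eqref{e:bezout}.

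Now use \eqref{e:CB}, and in each term average first over the equations outside $Q$. With $j=m-1-|Q|$, the integral in \eqref{e:markov} is at most
\[
CMd^{m/2}\sum_{j\ge0}(mM^A)^{j+1}\tau^{2j}\le M^{A+2}d^{m/2}.
\]
This proves \eqref{e:goal}.
\end{proof}

\section{Proof of Theorem \ref{t:str}}\label{s:pert}

\subsection{Large degree}
We first record that for $S\subset[n]$, $r=|x_{S^c}|$ and $1\le h\le d/2$,
\begin{equation}\label{e:proj}
\Big(\sum_{I:\ i_1,\dots,i_h\notin S}W_I^2\Big)^{1/2}\ge\frac{r^{h+1}|\om|}{4h}.
\end{equation}
Indeed, the tensor $(W_I)$ equals
\[
(\theta x^{\otimes h}+\phi d^{-1/2}\partial_yx^{\otimes h})\otimes x^{\otimes(d-h)}+\phi d^{-1/2}x^{\otimes h}\otimes\partial_yx^{\otimes(d-h)}.
\]
The two terms stay orthogonal when the first $h$ indices are restricted. So the left side of \eqref{e:proj} is at least $r^h|\theta|-hr^{h-1}|\phi|$, and at least $r^h|\phi|/\sqrt2$. These two bounds imply \eqref{e:proj}.

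\begin{lemma}\label{l:large}
Let $d\ge\log^3n$, $r^2=1-\|x\|_\infty^2>0$ and $\mu=\min(1,dr^2)$. For $|\om|\le e^{\sqrt d}$ and each fixed integer $h\ge1$,
\[
\Psi_z(\om)\ge c_h\min(r^{2h+2}|\om|^2,\mu^3d^h),\qquad\Psi_z(\om)\ge c\min(\mu^2|\om|^2,\mu^3d).
\]
\end{lemma}

\begin{proof}
If $r\ge1/2$, then all $|W_I|\le t_0$ by \eqref{e:zI}, so $\Psi_z\ge c|\om|^2$. Let $r<1/2$ and $|x_1|=\|x\|_\infty$. Let $u_j$ be the sum of $W_I^2$ over the $I$ with $i_1,\dots,i_j\ne1$ and all other indices equal to $1$. It is the squared norm of
\[
x_1^{d-j}\Big[\Big(\theta+\frac{(d-j)\phi y_1}{\sqrt d\,x_1}\Big)x'^{\otimes j}+\frac{\phi}{\sqrt d}\,\partial_{y'}x'^{\otimes j}\Big],
\]
where $x',y'$ omit the first coordinate. Expanding shows that $(x_1/r)^{2j}u_j$ is a polynomial in $j$ of degree at most two. Its third difference vanishes, so
\[
u_j\le3r^{-2}u_{j+1}+r^{-6}u_{j+3}.
\]
Also $u_j\le(d+1)r^{2j-2}|\om|^2\le t_0^2$ for $j\ge d/4$. Let $j$ be the last index with $u_j>t_0^2$, or $-1$ if there is none. By the symmetry of $(W_I)$,
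\[
\Psi_z(\om)\ge c\sum_{i>j}\binom diu_i.
\]
If $j\ge h$, then $u_{j+1}\ge cr^2$ or $u_{j+3}\ge cr^6$, and the sum is at least $c_h\mu^3d^h$. If $j<h$, apply \eqref{e:proj} with $S=\{1\}$. This proves the first bound. For the second take $h=1$. When $j<1$, the sum is at least $|\om|^2(1-|z_{1\dots1}|^2)$. Since $y_1^2\le r^2$,
\[
|z_{1\dots1}|^2\le(1-r^2)^d+dr^2(1-r^2)^{d-1}\le1-c\mu^2.\qedhere
\]
\end{proof}

Suppose $d>n^4$. Then $\Omega\subset\{|\om|\le e^{\sqrt d}\}$ and $M\le d^C$. Choose a constant $h$ with $M^{-6}d^h\ge d$. For incompressible $x$ we obtain $\Psi_z\ge c\min(M^{-2h-2}|\om|^2,d)$ on $\Omega$. This and Lemma \ref{l:comp} prove Theorem \ref{t:str} for such $d$.

\emph{For the rest of this section $d\le n^4$, so that $M\le n^C$.}

\subsection{Reduction to degrees one and two}
For $x,y\in\R^n$ define, using Euclidean distances,
\[
\Delta_1(\om)=\dist(\theta x+\phi y,\Z^n),\qquad\Delta_2(\om)=\dist\big(\theta xx^T+\phi(xy^T+yx^T),\Z^{n\times n}\big).
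\]
These functions are even and subadditive in $\om$. They are $2$-Lipschitz when $z\in V$.

\begin{lemma}\label{l:red}
For $z\in V$ and $q\in\{1,2\}$ there is a random map
\[
U(\theta,\phi)=\lambda(\theta+\kappa\phi,\ \phi/\sqrt d),\qquad\zeta_0\le\lambda\le4\zeta_0,\quad|\kappa|\le2,
\]
such that $\Psi_z(\om)\ge c\,\E\Delta_q(U\om)^2$ for all $\om$.
\end{lemma}

\begin{proof}
Choose $J\in[n]^{d-q}$ with probability $(x^J)^2$, and put $\kappa=d^{-1/2}\partial_yx^J/x^J$. Since $\E\kappa^2\le1$, we have $|\kappa|\le2$ with probability at least $3/4$. For $I\in[n]^q$,
\[
W_{J,I}=x^J\big[(\theta+\kappa\phi)x^I+\phi d^{-1/2}\partial_yx^I\big].
\]
Let $j=\lceil1/|x^J|\rceil$ and $\lambda=j\zeta|x^J|$. As $\|t\|\ge\|jt\|/j$, we get $\sum_I\|\zeta W_{J,I}\|^2\ge\frac14(x^J)^2\Delta_q(U\om)^2$. Sum over the $J$ with $|\kappa|\le2$ and average over $\zeta$.
\end{proof}

By Jensen's inequality and a change of variables, for every $T>0$,
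\begin{equation}\label{e:jensen}
\int_{|\om|\le cT}e^{-\Psi_z}\le C\sqrt d\int_{|\om|\le T}e^{-c\Delta_2^2},\qquad
\int_{-cT}^{cT}e^{-\Psi_z(\theta,0)}d\theta\le C\int_{-T}^Te^{-c\Delta_1(\theta,0)^2}d\theta.
\end{equation}

\subsection{High frequencies}
\begin{lemma}\label{l:high}
For every $A\ge1$ there is $A'\ge1$ for which the following typically holds. Every $z\in\CZ$ with $\int_{|\om|\le M^{A'}}e^{-\Psi_z}\le M^A$ satisfies
\begin{equation}\label{e:high}
\Psi_z(\om)\ge10\log|\om|\qquad\text{for all }\om\in\Omega\text{ with }|\om|\ge M^{A'}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that for $|\om|\ge1$ and $\alpha\ge0$,
\begin{equation}\label{e:vol}
\operatorname{Vol}\{(x,y)\in\R^{2n}:|x|,|y|\le2,\ \Delta_2(\om)^2\le\alpha\}\le C^ne^{C\alpha}\big(|\om|^{-n/5}+e^{-cn^2}\big).
\end{equation}
Let $x,y$ be independent standard Gaussian vectors. The entries in the definition of $\Delta_2$ are $w_{ij}=(x_i,y_i)B(x_j,y_j)^T$, where $B=\left(\begin{smallmatrix}\theta&\phi\\\phi&0\end{smallmatrix}\right)$ has norm at least $|\om|$. Let $h=\lfloor n/2\rfloor$. Let $\eta=(\eta_{ij})_{i\le h<j\le2h}$ have iid entries, equal to $0$ with probability $3/4$ and to $\pm1$ with probability $1/8$ each. Since $e^{-C\|t\|^2}\le(3+\cos2\pi t)/4$, Gaussian integration gives
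\begin{align*}
\E e^{-C\Delta_2^2}&\le\E_\eta\E_{x,y}\exp\Big(2\pi\mathrm i\sum\eta_{ij}w_{ij}\Big)\\
&=\E_\eta\det(1+4\pi^2\eta^T\eta\otimes B^2)^{-1/2}\le\E_\eta|\om|^{-\operatorname{rank}\eta}.
\end{align*}
The last step holds because the minors of $\eta$ are integers. As in \cite{Od}, a row lies in a given subspace of dimension less than $h/2$ with probability at most $(3/4)^{h/2}$. Hence $\P(\operatorname{rank}\eta<h/2)\le2^h(3/4)^{h^2/4}$, and Markov's inequality proves \eqref{e:vol}.

For $T=2^jM^{A'}\le2M/\sigma$, consider the class of $z\in V$ which satisfy the integral hypothesis and for which \eqref{e:high} first fails in the annulus $T\le|\om|<2T$. On this class, $\int_{\Omega\cap\{|\om|<T\}}e^{-\Psi_z}\le2M^A$. Put $T'=\min(T,M/\sigma')$. For large $A'$, Lemma \ref{l:red} and rounding give $\om^*=(\theta^*,\phi^*)\in\Z^2$ with
\[
|\theta^*|\le CT,\qquad|\phi^*|\le CT',\qquad|\om^*|\ge T^{5/6},\qquad\Delta_2(\om^*)^2\le C\log T.
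\]
The last bound persists, with a larger $C$, on $B(x,1/T)\times B(y,1/T')$. Choose a maximal disjoint family of such products with centres in the class. By \eqref{e:vol}, summed over $\om^*$, it has at most
\[
(CnTT')^nT^C(T^{-n/6}+e^{-cn^2})
\]
members. If $\CB$ holds and the class meets $\CZ$, then some centre has $|f(x)|\le M^2/T$ and $|g(z)|\le M^2/T'$. For each centre this has probability at most $(CM^{A+4}/TT')^m$, by \eqref{e:esseen}. Since $T\le M^n$, the union bound gives $M^{(A+C)n}(M^{-A'n/6}+e^{-cn^2})$. Take $A'$ large and sum over $T$.
\end{proof}

\subsection{Nearly rational vectors}
At lower frequencies a net argument loses a factor $M^{O(n)}$, because of the Lipschitz constant. We avoid this loss for nearly rational vectors, and we compensate for it in all other cases. Both steps use the following counting lemma, which is in the spirit of \cite{TV1} and is proved in Appendix \ref{s:app}.

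\begin{lemma}\label{l:count}
Let $q\in\{1,2\}$, $1\le T\le n^{O(1)}$ and $\delta>0$. Consider the $(u_1,\dots,u_n)\in([-1,1]^q)^n$ for which
\[
\Gamma=\Big\{\om\in[-T,T]^q:\sum_i\|\langle\om,u_i\rangle\|^2\le\sqrt n\Big\}
\]
has measure at least $\delta T^q$. They can be covered by $(C/\delta)^n$ cubes of side $1/T$.
\end{lemma}

Call $x$ \emph{$T$-rational} if there is $\theta\in[1,T]$ such that $\|\theta x_i\|\le M^{-2}$ for all but at most $n^{1/3}$ indices $i$.

\begin{lemma}\label{l:rat}
Let $T\le n^{O(1)}$. Typically, no $(x,y)\in\CZ$ has $T$-rational $x$.
\end{lemma}

\begin{proof}
Let $\theta$ be as in the definition, and put
\[
Y=\{u\in[-\theta,\theta]:\dist(ux,\Z^n)\le\log n\},\qquad\delta=|Y|/2\theta\ge1/T.
\]
Esseen's inequality and \eqref{e:jensen} give $\P(|f_l(x)|\le1/\theta)\le C\delta$.

Let $h=\lfloor\log n\rfloor$, and let $Y'=Y+\dots+Y+\theta\Z$, with $h$ copies of $Y$. Nonempty compact subsets of a circle of measure one satisfy $|Y_1+Y_2|\ge\min(1,|Y_1|+|Y_2|)$ by \cite{Kn}. So the periodic set $Y'$ has density at least $\min(1,h\delta)$. For $u\in Y'$ with $|u|\le M\theta$,
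\[
\dist(ux,\Z^n)\le h\log n+n^{1/6}+(M+h)\sqrt n/M^2\le n^{1/4}.
\]
If $h\delta\ge1$, average the square of this bound over $u\in[0,M]$. It follows that at most $C\sqrt n$ coordinates have $|x_i|\ge1/M$. Such $x$ are excluded by Lemma \ref{l:comp}.

Divide the remaining $x$ into $O(\log^2n)$ classes according to the dyadic ranges of $\theta$ and $\delta$. By Lemma \ref{l:count}, a class is covered by $(C/h\delta)^n$ cubes of side $O(1/M\theta)$. Choose a member of the class in each cube that meets it. On $\CB$, the system varies by $o(1/\theta)$ between unit vectors in one cube. So the class contributes probability at most $(C/h\delta)^n(C\delta)^m\le T(C/h)^n$.
\end{proof}

The next lemma is deterministic. It turns a long progression of bad frequencies for $(x,y)$ into information about $x$ alone.

\begin{lemma}\label{l:AP}
Let $z\in V$, and let $\om\in\Z^2$ satisfy $0<|\om|\le T$. If $\Delta_2(j\om)\le n^{1/8}$ for $1\le j\le M^8$, then $x$ is $M^{11}T$-rational.
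\end{lemma}

\begin{proof}
Put $w=\theta x/2+\phi y$, so that $1/2\le|w|\le T$. If $\|t\|>M^{-8}$, then the average of $\|jt\|^2$ over $j\le M^8$ is at least $c$. Hence at most $Cn^{1/4}$ entries of $xw^T+wx^T$ are farther than $M^{-8}$ from $\Z$. We obtain $S\subset[n]$ with $|S^c|\le n^{1/3}$ such that
\begin{equation}\label{e:entries}
\|x_iw_j+w_ix_j\|\le M^{-8}\qquad(i\in[n],\ j\in S).
\end{equation}
Suppose that $x$ is not $M^{11}T$-rational. Then $|x_S|\ge M^{-2}$. Moreover, for $|u|\le M^{11}T$ and $\eta\le M^{-2}/2$,
\begin{equation}\label{e:star}
\max_{j\in S}\|ux_j\|\le\eta\quad\Longrightarrow\quad|u|\le2M^2\eta.
\end{equation}
Otherwise $|u|\lceil1/|u|\rceil$ would witness rationality.

Write $e=x_S/|x_S|$ and $w_S=\beta x_S+w'$ with $w'\perp e$. Then $|\beta|\le M^2T$. Let $B$ act on $\R^S$ as $M^8T$ on $e$ and as $M^{-3}$ on $e^\perp$. Suppose that a nonzero $b\in\Z^S$ had $|B^{-1}b|\le n$. Then $u=\langle b,e\rangle/|x_S|$ would satisfy $1/2\le|u|\le M^{11}T$ and $|ux_S-b|\le nM^{-3}$, contrary to \eqref{e:star}. Banaszczyk's theorem \cite{Ba} says that the covering radius of a lattice, times the length of a shortest nonzero dual vector, is at most half the dimension. So $B\Z^S$ has covering radius at most $1$.

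If $w'\ne0$, choose $b\in\Z^S$ with $|B(b-2M^3w'/|w'|)|\le1$. Then
\[
|b|\le4M^3,\qquad|\langle b,e\rangle|\le M^{-8}/T,\qquad\langle b,w_S\rangle\ge M^3|w'|-M^{-8}.
\]
Summing \eqref{e:entries} against $b_j$ gives $\|\langle b,w_S\rangle x_i\|\le5\sqrt nM^{-5}$ for all $i$. By \eqref{e:star}, $|\langle b,w_S\rangle|\le10\sqrt nM^{-3}$. Thus in all cases $|w'|\le11\sqrt nM^{-6}$.

Now \eqref{e:entries} yields $\|(w_i+\beta x_i)x_j\|\le12\sqrt nM^{-6}$ for $i\in[n]$ and $j\in S$. By \eqref{e:star} again, $|w+\beta x|\le24nM^{-4}$. Taking the inner product with $e$ gives $|\beta|\le12nM^{-2}$. Therefore $|w|\le36nM^{-2}<1/2$, a contradiction.
\end{proof}

\subsection{Low frequencies}
\begin{lemma}\label{l:low}
There is $A=A(\xi,\gamma)$ such that, for every fixed $A'\ge1$, typically $\int_{|\om|\le M^{A'}}e^{-\Psi_z}\le M^A$ for all $z\in\CZ$.
\end{lemma}

\begin{proof}
Let $T=M^{A'+1}$ and $j_0=\lfloor\frac1{10}\log_2n\rfloor$. Define
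\[
\Gamma_j=\{\om\in\Z^2:|\om|\le2^jT,\ \Delta_2(\om)\le2^j\log n\},\qquad Y=|\Gamma_0|\ge1.
\]
These sets are symmetric, and $\Gamma_j+\Gamma_j\subset\Gamma_{j+1}$. By \eqref{e:jensen} and rounding,
\begin{equation}\label{e:Y}
\int_{|\om|\le cT}e^{-\Psi_z}\le C\sqrt d\,Y.
\end{equation}
It therefore suffices to exclude the $z$ with $Y\ge M^{A-1}$.

\emph{Case 1: $|\Gamma_{j_0}|\le M^{10}Y$.} Some $j<j_0$ has $|\Gamma_j+\Gamma_j|\le K|\Gamma_j|$, where $K$ depends only on $\gamma$. We use the Bogolyubov--Ruzsa lemma \cite[Theorem 1.1]{Sa}: if a finite set $\Gamma\subset\Z^2$ has $|\Gamma+\Gamma|\le K|\Gamma|$, then $\Gamma+\Gamma-\Gamma-\Gamma$ contains a proper symmetric generalized arithmetic progression of rank $O_K(1)$ and size at least $c_K|\Gamma|$. Take the longest side of this progression. If $A$ is large in terms of $K$, it gives $\om\ne0$ whose first $M^8$ multiples lie in $\Gamma_{j_0+1}$. By Lemma \ref{l:AP}, $x$ is $M^{12}T$-rational, and Lemma \ref{l:rat} excludes it. This choice of $A$ does not involve $A'$.

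\emph{Case 2: $|\Gamma_{j_0}|>M^{10}Y$.} We have $\Delta_2\le n^{1/4}$ on the unit squares centred at the points of $\Gamma_{j_0}$. Choose $i$ with $x_i^2\ge1/n$. Looking at the $i$th row gives
\[
\Delta_1(\theta x_i+\phi y_i,\ \phi x_i)\le\Delta_2(\theta,\phi).
\]
So $\Delta_1\le n^{1/4}$ on a subset of $[-nT,nT]^2$ of measure at least $M^{10}Y/n$. Fix the dyadic range of $Y$. By Lemma \ref{l:count} and subdivision, the corresponding $z$ are covered by $(Cn^3T^2/M^8Y)^n$ cubes of side $1/(nMT)$. Choose one such $z$ in each cube that contains any. On $\CB$, if the cube meets $\CZ$ then $|F(z)|\le1/T$. By \eqref{e:esseen} and \eqref{e:Y}, this has probability at most $(C\sqrt d\,Y/T^2)^m$. The union bound is at most $T^2(Cn^3\sqrt d/M^8)^n\le M^{-n}$, and there are $O(\log n)$ ranges of $Y$.
\end{proof}

Take $A$ from Lemma \ref{l:low}, and then $A'$ from Lemma \ref{l:high}. Typically $\int_\Omega e^{-\Psi_z}\le M^A+1$ on $\CZ$. This completes the proof of Theorem \ref{t:str}.

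\section{Proof of Theorem \ref{t:avg}}\label{s:hom}

Put $\ell=\log(nd)$ and $R=\ell^5$. Take $A'$ from Lemma \ref{l:high} with $A=1$. Let $\CG$ consist of the $z$ for which $x$ is incompressible, \eqref{e:high} holds, and
\begin{equation}\label{e:mid}
\Psi_z(\om)\ge\ell^2\qquad\text{for }R\le|\om|\le M^{A'}.
\end{equation}

\subsection{Near double roots lie in $\CG$}
By Lemma \ref{l:comp} we need only consider incompressible $x$. For $d\ge\log^3n$, Lemma \ref{l:large} applies with $\mu\ge c/\log d$ and gives
\begin{equation}\label{e:larged}
\Psi_z(\om)\ge c\min(|\om|^2,d)/\log^3d\qquad(|\om|\le e^{\sqrt d}).
\end{equation}
This implies \eqref{e:mid}, and it implies \eqref{e:high} if $d>n^4$. For $d\le n^4$, condition \eqref{e:mid} implies the integral hypothesis of Lemma \ref{l:high}. So it remains to obtain \eqref{e:mid} when $d<\log^3n$.

For such $d$ put
\begin{equation}\label{e:S}
S=\{i:x_i^2+y_i^2>n^{-2/3}\},\qquad\CI=[n]^d\setminus S^d,\qquad\Sigma=\sum_{I\in\CI}z_Iz_I^T.
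\end{equation}
Then $|S|\le2n^{2/3}$. By \eqref{e:proj} with $h=1$, the least eigenvalue of $\Sigma$ is at least $r_0^4/16\ge\ell^{-7}$. Also $|z_I|\le\sqrt{d+1}\,n^{-1/3}$ on $\CI$. Hence $\Psi_z(\om)\ge c\ell^{-7}|\om|^2$ for $|\om|\le n^{1/4}$, which gives \eqref{e:mid} in that range.

Consider the class of $z$ for which \eqref{e:mid} first fails in the annulus $T\le|\om|<2T$, where $T=2^jn^{1/4}\le M^{A'}$. On this class $\int_{|\om|<T}e^{-\Psi_z}\le4R^2$. Lemma \ref{l:red} with $q=1$ gives $\om^*\in\Z^2$ and $b\in\Z^n$ with
\[
T/\ell^2\le|\om^*|\le CT,\qquad|\theta^*x+\phi^*y-b|\le C\ell.
\]
There are at most $CT^2$ choices of $\om^*$ and $(C+CT/\sqrt n)^n$ choices of $b$. They determine the unit vector $(\theta^*x+\phi^*y)/|\om^*|$ to within $C\ell^3/T$. Approximate $(\theta^*y-\phi^*x)/|\om^*|$ by a $(1/T)$-net of the sphere. We obtain a $(C\ell^3/T)$-net of the class of size at most $T^2(CT^2n^{-1/4})^n$.

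On the event of Lemma \ref{l:norm}, $F$ is $\ell^7\sqrt n$-Lipschitz. So if the class meets $\CZ$, some net point has $|F(z)|\le t\sqrt n$, where $t=\ell^{11}/T$. Summing \eqref{e:esseen} over a grid of squares gives $\E e^{-|F_l(z)|^2/t^2}\le Ct^2R^2$. Therefore $\P(|F(z)|\le t\sqrt n)\le e^n(Ct^2R^2)^m$. The union bound is at most $T^4(\ell^Cn^{-1/4})^n$. Summing over $T$ shows that typically $\CZ\subset\CG$.

\subsection{Estimate for a single pair}
\begin{lemma}\label{l:local}
Let $z\in\CG$. Then $p(z)\le C\int(1+|\om|^2)\hat ke^{-\Psi_z}$. Suppose moreover that $|z_I|\le\beta$ on a set $\CI$, where $\beta R\le c$, and that $\Sigma=\sum_{I\in\CI}z_Iz_I^T$ has least eigenvalue $\kappa>0$. Then
\[
2\pi p(z)\le(\det\Sigma)^{-1/2}\Big(1+C\beta^2R^2+\frac C{\kappa n}\Big).
\]
\end{lemma}

\begin{proof}
Write $X=\sum_Ia_Iv_I$. Its covariance is $\sum_Iv_Iv_I^T=\operatorname{diag}(1,\dots,1,2(d-1)/d)$. Let $\Phi(\om)=\E[|X|^2e^{i\langle\om,F_1\rangle}]$. Expand the square, and use $|\E\xi e^{it\xi}|\le|t|$ and $\sum_I|v_I||W_I|\le\sqrt{m+1}\,|\om|$. Omitting two summands changes $\Psi_z$ by at most $2$, so
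\[
|\Phi(\om)|\le e^2(m+1)(1+|\om|^2)e^{-\Psi_z(\om)}.
\]
With \eqref{e:inv}, this proves the first assertion. By \eqref{e:out}, \eqref{e:high} and \eqref{e:mid}, it also shows that the frequencies $|\om|>R$ contribute $O(1/n)$ to $p(z)$.

Now let $|\om|\le R$. Since $|\chi(t)|^2=1-t^2+O(t^4)$,
\[
\Pi(\om):=\prod_{I\in\CI}|\chi(W_I)|\le\exp\big(-\tfrac12(1-C\beta^2R^2)\om^T\Sigma\om\big).
\]
For $I\in\CI$, give $a_I$ the complex weight $e^{ia_IW_I}/\chi(W_I)$. Its mean becomes $\mu_I=O(|W_I|)$, and its variance has modulus at most $1+CW_I^2$. The vector $\mu=\sum_{\CI}\mu_Iv_I$ has norm $O(|\om|)$. Averaging first over the variables in $\CI$ gives
\begin{align*}
|\Phi(\om)|&\le\Pi(\om)\Big(\E\Big|\mu+\sum_{I\notin\CI}a_Iv_I\Big|^2+\sum_{I\in\CI}(1+CW_I^2)|v_I|^2\Big)\\
&\le\Pi(\om)(m+1+C|\om|^2).
\end{align*}
Also $|\E e^{i\langle\om,F_1\rangle}|\le\Pi(\om)$. Insert these bounds in \eqref{e:inv} and evaluate the Gaussian integrals. The term $O(1/n)$ is absorbed because $\Sigma\le1$.
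\end{proof}

\subsection{Averaging over $V$}
First let $d\ge\log^3n$. If $\|x\|_\infty^2\le1-d^{-1/2}$, Lemma \ref{l:local} applies with $\CI=[n]^d$, $\Sigma=1$ and $\beta=e^{-\sqrt d/3}$. It gives $(2\pi p)^m\le C$. The remaining $z$ have $\nu$-measure at most $2nd^{-m/4}$. For those in $\CG$, the first assertion of the lemma and \eqref{e:larged} give $p\le C\log^6d$. Their contribution is at most $2n(Cd^{-1/4}\log^6d)^m\le1$.

Now let $d<\log^3n$, and use \eqref{e:S}. If $S=\emptyset$, then $\Sigma=1$ and we may take $\beta^2=(d+1)n^{-4/3}$. Again $(2\pi p)^m\le C$.

Suppose $|S|=s\ge1$. Let $\lambda_1\ge\lambda_2$ be the eigenvalues of the coordinate projection $P_S$ compressed to the plane of $x$ and $y$. Then $\lambda_1\ge\max(1,s/2)n^{-2/3}$. By \eqref{e:zI} we may take $\beta^2=(d+1)n^{-2/3}\lambda_1$.

The compression of $P_S^{\otimes d}$ to the symmetric tensors over this plane has eigenvalues $\lambda_1^{d-j}\lambda_2^j$, $0\le j\le d$. The matrix $1-\Sigma$ is a further compression, to the tensors $(W_I)$. By interlacing,
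\[
\det\Sigma\ge(1-\lambda_1^d)(1-\lambda_1^{d-1}\lambda_2)\ge(1+\lambda_1)\Lambda_S,\qquad\Lambda_S:=(1-\lambda_1)(1-\lambda_2).
\]
A similar gain appears in the Gaussian second moment computation of \cite{Su}. Put $a=(n-s-3)/2$. Using also $\det\Sigma\ge\ell^{-14}$, we get from Lemma \ref{l:local}
\[
(2\pi p)^m\le\ell^{7(s+2)}(1+\lambda_1)^{-a}\Lambda_S^{-a}e^{o(n\lambda_1)}\le\Lambda_S^{-a}e^{-csn^{1/3}}.
\]
For a fixed set $S$, $\Lambda_S$ is the Gram determinant of $x_{S^c}$ and $y_{S^c}$. Under $\nu$ it is a product of independent Beta variables with parameters $(\frac{n-s}2,\frac s2)$ and $(\frac{n-s-1}2,\frac s2)$, as one sees by conditioning on $x$. Hence
\[
\int\Lambda_S^{-a}d\nu=\prod_{b\in\{1,3/2\}}\frac{\Gamma(b)\Gamma(a+b+s/2)}{\Gamma(a+b)\Gamma(b+s/2)}\le Cn^s.
\]
Summing over $S$ gives $\int_\CG(2\pi p)^md\nu\le C+C\sum_{s\ge1}n^{2s}e^{-csn^{1/3}}\le C$. This proves Theorem \ref{t:avg}.

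\section{Control of the norm and of compressible vectors}\label{s:norm}

The arguments here are standard; compare \cite{RV,Ng,EPR1}.

\begin{proof}[Proof of Lemma \ref{l:norm}]
For a unit vector $u\in\R^{2m}$ and $z\in V$, the variable $\langle u,F(z)\rangle$ is a linear combination of the coefficients with weights of norm one. It is therefore uniformly subgaussian. Take a $\frac12$-net in $u$ and a $cd^{-2}$-net of $V$, with $d^{O(n)}$ pairs in all. With probability at least $1-d^{-n}$ we have $|F|\le C\sqrt{n\log d}$ on the net of $V$. By Kellogg's inequality, $F$ is Lipschitz with constant $Cd^2\max|F|$. Hence $\max|F|\le C\sqrt{n\log d}+\frac12\max|F|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:comp}]
For every unit $x$ we have $\Psi_z(t_0,0)\ge c$, so $|\E e^{it_0f_l(x)}|\le e^{-c}$. This forces $\P(|f_l(x)|\le\eta)\le1-\eta$ for a constant $\eta>0$. By Chernoff's bound, $\P(|f(x)|\le c_1\sqrt n)\le e^{-c_1n}$ for some $c_1>0$.

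The unit vectors with at most $s_0$ nonzero coordinates have an $r_0$-net of size $e^{o(n)}$. When $s_0=1$ there are only $2n$ of them. Every compressible $x$ is within $3r_0$ of this net. On $\CB$, the Lipschitz constant of $f$ on the sphere is at most $M/n$. In the homogeneous case it is at most $C\sqrt{nd\log d}$ on the event of Lemma \ref{l:norm}. In either case $|f(x)|\le n\sigma$ forces $|f|\le c_1\sqrt n$ at a net point. A union bound finishes the proof.
\end{proof}

\section{Lower bounds: proof of Proposition \ref{p:lower}}\label{s:lower}

Let $K=(nd)^{C_0}$ with $C_0$ large. Let $\Gamma\subset S^{n-1}$ be the zero set of $\tilde f=(f_2,\dots,f_m)$. It is almost surely a smooth curve, and we write $|\Gamma|$ for its length. Call $x\in\Gamma$, with unit tangent $y$, \emph{regular} if $|D_x^{(2)}\tilde f(y,y)|$ and all $m-1$ singular values of $D_x\tilde f$ are at least $1/K$. Use dots for derivatives along $\Gamma$. Let $Z$ count the pairs $\pm x$ of regular points with
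\[
|f_1|\le s,\qquad\dot f_1=0,\qquad|\ddot f_1|\ge1,
\]
and set $Z=0$ if $\|f\|_\infty>K$. We claim that for $s\le K^{-C}$,
\begin{equation}\label{e:second}
\E Z(Z-1)\le K^Cs^2\,\E|\Gamma|^2.
\end{equation}

Condition on $\tilde f$, with $\|\tilde f\|_\infty\le K$. By the implicit function theorem, counted points are $K^{-O(1)}$-separated. The regular points have an $s$-net of size $O(|\Gamma|/s)$. Next to each counted point there is a net point with $|F_1|\le K^{O(1)}s$. So it suffices to show that $(F_1(z),F_1(z'))$ has density at most $K^{O(1)}$ whenever $x,x'$ are regular and $K^{-O(1)}$-separated up to sign. This holds if the four values can be prescribed by a form of Weyl norm at most $K^{O(1)}$ times their size.

For $d\ge3$, use the forms $\langle x,\cdot\rangle^{d-3}\lambda^2\lambda'$, where $\lambda,\lambda'$ are linear, $\lambda(x)=1$ and $\lambda(x')=0$. They prescribe $F_1(z)$ and have $F_1(z')=0$. For $d=2$, use $\lambda\lambda'$ with $\lambda(x)=1$ and $\lambda(x')=\lambda(y')=0$. Here $x$ is at distance at least $K^{-O(1)}$ from the plane of $x',y'$, because $\tilde f(x)=0$ and $|\tilde f(ax'+by')|\ge b^2/2K$. Exchanging $z$ and $z'$ completes the proof of \eqref{e:second}.

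\begin{proof}[Proof of (a)]
Take $s=\sqrt n\,\ep/2$. Let $\mathbf u$ be a unit normal to the range of $G$. Let $Z_0$ count, up to signs, the solutions $(z,r)\in V\times[-s,s]$ of $F(z)=(re_1,0)$ for which $\|f\|_\infty\le K$ and
\[
\sigma_{\min}(G)\ge n^{-3},\quad\tfrac12\le\sqrt n\,|\mathbf u_1|\le1,\quad|\langle\mathbf u,\mathbf h\rangle|\ge1,\quad|(\mathbf h_l)_{l\ge2}|\ge1.
\]
Deleting the first row of $G$ leaves least singular value at least $|\mathbf u_1|\sigma_{\min}(G)$. Also $\mathbf u_1\ddot f_1=d\langle\mathbf u,\mathbf h-re_1\rangle$. Hence $Z_0\le Z$.

By \eqref{e:taylor}, the differential of $F$ at a counted point has range $(\mathbf u,0)^\perp$ and singular values at least $K^{-O(1)}$. So there is a nearby point with $|F|\le s|\mathbf u_1|+K^{O(1)}s^2\le\ep$. Thus $Z_0\ge1$ implies $\rho\le\ep$.

The Jacobian of the equation $F(z)=(re_1,0)$ is
\[
d^{m/2}\det(G^TG)\,|\mathbf u_1|\,|\langle\mathbf u,\mathbf h-re_1\rangle|.
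\]
Here $F(z)$, $G$ and $\mathbf h$ are independent. The first two are standard Gaussian, and $\mathbf h$ has iid Gaussian entries of variance $2(d-1)/d$. Under the probability weight $\det(G^TG)/m!$, the vector $\mathbf u$ is uniform, so the two middle conditions hold with probability at least $c$. This weight has $L^2$ norm $O(n)$. Given $F(z)=(re_1,0)$, the other conditions fail with unweighted probability $O(n^{-5/2})$, by \cite{Ed} and Lemma \ref{l:norm}. By Cauchy--Schwarz they fail with weighted probability $o(1)$. The Kac--Rice formula now gives
\[
\E Z_0\ge c\,\frac{(2\pi)^m}{(m-1)!}\cdot s(2\pi)^{-m}\cdot\frac{d^{m/2}m!}{\sqrt n}\ge cnd^{m/2}\ep.
\]
Subag \cite{Su} proved that $\E|\Gamma|=2\pi d^{(m-1)/2}$ and $\operatorname{Var}|\Gamma|=o((\E|\Gamma|)^2)$, uniformly in $d$. The result follows from \eqref{e:second} and $\P(Z_0\ge1)\ge\E Z_0-\E Z(Z-1)$.
\end{proof}

\begin{proof}[Proof of (b)]
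Let $f_{1,det}=0$, and for $2\le l\le m$ let
\[
f_{l,det}=n^A\Big(x_1^2x_n^{d-2}+\prod_{j=1}^d(x_l-jx_n)\Big).
\]
These $m-1$ forms have $d^{m-1}$ regular projective zeros with $x_1=0$. Take $A$ and then $C_0$ large in terms of $d$. By Lemma \ref{l:norm} and the implicit function theorem, with probability $1-o(1)$ the curve $\Gamma$ contains $d^{m-1}$ disjoint regular arcs of length $n^{-O(1)}$.

Along these arcs, $(f_1,\dot f_1,\ddot f_1)$ is a centred Gaussian vector with covariance at most $n^{O(1)}$. Each of its coordinates has variance at least one given the preceding ones. Rice's formula therefore gives $\E Z\ge n^{-O(1)}d^ns$. Also $|\Gamma|\le2\pi d^{m-1}$ by Crofton's formula and B\'ezout's theorem. Take $s=n^{-C}\ep$ with $C$ large. By \eqref{e:second}, $\P(\rho\le\ep)\ge\P(Z\ge1)\ge\frac12\E Z$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:count}}\label{s:app}

For $v\in\R^q$, let $\psi(v)^2$ be the average of $\|\langle\om,v\rangle\|^2$ over $\om\in\Gamma$. Then $\psi$ is even and subadditive, and $\sum_i\psi(u_i)^2\le\sqrt n$. Put $h=\log^2n$. Call $i$ exceptional if $\psi(u_i)>1/(10h)$. There are at most $100h^2\sqrt n$ exceptional indices.

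Among the other indices, choose a maximal set $J$ such that the $2^{|J|}$ subset sums of $(u_j)_{j\in J}$ are $(1/T)$-separated. Then $2^{|J|}\le(CnT)^q$, so $|J|\le h$. By maximality, every non-exceptional $u_i$ is within $1/T$ of
\[
P=\Big\{\sum_{j\in J}\epsilon_ju_j:\epsilon_j\in\{-1,0,1\}\Big\}.
\]
For $v\in P$ we have $\psi(v)\le1/10$, and so $|\int_\Gamma e^{2\pi i\langle\om,v\rangle}d\om|\ge|\Gamma|/2$. The large sieve inequality bounds the sum of the squared moduli of these integrals, over any $(1/T)$-separated set of $v$, by $CT^q|\Gamma|$. Hence $P$ is covered by $C/\delta$ balls of radius $1/T$.

Record $J$, the exceptional indices, and the $u_i$ at all these indices to accuracy $1/(nT)$. There are $e^{o(n)}$ possible records. A record determines $P$ to within $1/T$. It therefore confines each remaining $u_i$ to $C/\delta$ cubes of side $1/T$. \qed

\end{document}
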